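# The T-algebra spectral sequence for arbitrary spaces over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** French and Noel identified the T-algebra spectral sequence for $E_\infty$-maps $k^Y\to k^X$ with the unstable Adams spectral sequence when $X$ and $Y$ have finite type, $Y$ is nilpotent, and $k$ is $\overline{\mathbb F}_p$ or $\mathbb Q$. By retaining the linear topology on cochains, we remove all hypotheses on the spaces. We determine exactly the fields for which the comparison holds. Over every other field we compute the discrepancy, including its differentials. In characteristic $p$ it consists of copies of the unstable Adams spectral sequence, raised by one filtration and indexed by a basis of $k/\{x-x^p\}$.

## 1. Introduction

### Previous results

The T-algebra spectral sequence of Johnson and Noel [JN] computes spaces of $E_\infty$-maps from the bar resolution of the source. Noel [N, §2.2] proved that over a field it agrees with the Goerss–Hopkins spectral sequence. Building on French [F], he obtained the following.

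> **Theorem (French, Noel).** Let $k=\overline{\mathbb F}_p$ or $\mathbb Q$. Let $X$ and $Y$ have finite $k$-type, and let $Y$ be nilpotent. The T-algebra spectral sequence for $E_\infty$-maps $k^Y\to k^X$ agrees from $E_2$ on with the Bousfield–Kan unstable Adams spectral sequence.

I know of no stronger comparison of these spectral sequences. More is known about their abutments.

- Mandell [M] proved that $\overline{\mathbb F}_p$-cochains are fully faithful on nilpotent $p$-complete spaces of finite type. In [M, Appendix A] he determined the fields for which this holds, and showed that finite fields produce free loop spaces.
- Bachmann and Burklund [BB] removed the finite type hypothesis from Mandell's theorem over separably closed fields, using chain coalgebras.

These results do not determine the filtration, the pages or the differentials.

### The two spectral sequences

Throughout, $k$ is a field with prime field $F$, $X$ is any space, and $Y$ is any nonempty space. Let $Y\to I^\bullet=F^{\bullet+1}Y$ be the Bousfield–Kan resolution [BK], with totalization $F_\infty Y$. The unstable Adams spectral sequence is that of the cosimplicial space
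$$\mathcal U^\bullet(X,Y)=\operatorname{Map}(X,I^\bullet).$$

For a commutative ring $R$, let $\mathcal P_R$ be the pro-category of the $\infty$-category of bounded-below $R$-modules. Let $\mathcal C_R$ be the category of $E_\infty$-coalgebras in $\mathcal P_R$. It contains the ordinary bounded-below coalgebras, such as the chains $R[X]$, as a full subcategory.

The tensor product of $\mathcal P_R$ preserves limits in each variable. Hence the forgetful functor $U:\mathcal C_R\to\mathcal P_R$ preserves totalizations and has a right adjoint $G$, with
$$TP:=UGP=\prod_{m\ge0}(P^{\otimes m})^{h\Sigma_m};$$
see [BB, §5]. The limits here are formed in $\mathcal P_R$. Put
$$\mathcal T_k^\bullet(X,Y)=\operatorname{Map}_{\mathcal C_k}\bigl(k[X],\,GT^\bullet Uk[Y]\bigr).$$
The cobar resolution is $U$-split, so the totalization is the space of $E_\infty$-coalgebra maps $k[X]\to k[Y]$.

This is the Johnson–Noel construction for algebras in $\mathcal P_k^{op}$, that is, for cochains with their linear topology. **If $Y$ has finite type, it is the cosimplicial space of [N], for every $X$ and $k$** (Proposition 7.1). Beyond finite type, the comparison is false if the topology is forgotten (Example 7.2).

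Call a space a *GEM* if it is equivalent to $\Omega^\infty V$ for an $F$-module spectrum $V$. A map $M\to M'$ of termwise GEM cosimplicial spaces is an *$E_2$-equivalence* if it is bijective on $\pi^0\pi_0$ and, at each element of this set, is an isomorphism on $\pi^s\pi_t$ for all $s\ge0$ and $t\ge1$. This is the meaning of "agree from $E_2$ on" in [N]; see also Lemma 2.3.

There are natural maps
$$\mathcal U^\bullet(X,Y)\xrightarrow{\ c\ }\operatorname{diag}\mathcal T^\bullet_k(X,I^\bullet)\longleftarrow\mathcal T_k^\bullet(X,Y).\tag{1}$$
The right-hand map is always an $E_2$-equivalence (§3). We call $c$ the *comparison map*. In characteristic $p$, put
$$d(k)=\dim_{\mathbb F_p}k/\{x-x^p:x\in k\}.$$

### New results

**Theorem A.** *The comparison map is an $E_2$-equivalence for all $X$ and $Y$ if and only if $k=\mathbb Q$, or $k$ has positive characteristic and $d(k)=0$.*

No finite type, nilpotence or connectivity is assumed. The field need not be perfect or separably closed.

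For a finite set $L$, let $W^L$ be the wedge of copies of the simplicial circle $\Delta^1/\partial\Delta^1$ indexed by $L$. An inclusion $L\subset L'$ gives a collapse map $W^{L'}\to W^L$.

**Theorem B.** *Let $k$ be any field of characteristic $p$, and let $\Lambda$ be a set of cardinality $d(k)$. There is a zigzag of $E_2$-equivalences, natural in $X$ and $Y$, between $\mathcal T^\bullet_k(X,Y)$ and*
$$[s]\longmapsto\operatorname{Map}\Bigl(X,\ \operatorname*{colim}_{L\subset\Lambda\text{ finite}}(I^s)^{W^L_s}\Bigr).\tag{2}$$
*The comparison map corresponds to the inclusion of the term $L=\varnothing$. Consequently:*

1. *The comparison is bijective on $E_2^{0,0}$. For $1\le r\le\infty$, an element of this set lifts to $\operatorname{Tot}_r\mathcal T_k$ if and only if it lifts to $\operatorname{Tot}_r\mathcal U$. Moreover, $\operatorname{Tot}\mathcal U$ is a retract of $\operatorname{Tot}\mathcal T_k$.*
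2. *If $d=d(k)$ is finite, then $\operatorname{Tot}\mathcal T_k\simeq\operatorname{Map}(X\times\bigvee_dS^1,F_\infty Y)$.*

**Theorem C.** *Base both spectral sequences at a map $X\to F_\infty Y$, and let $2\le r<\infty$.*

1. *Suppose $\operatorname{char}k=p$, and either $d(k)$ is finite or $X$ is a finite complex. For $t-s\ge1$,*
$$E_r^{s,t}(\mathcal T_k)\cong E_r^{s,t}(\mathcal U)\oplus E_r^{s-1,t}(\mathcal U)^{\oplus d(k)}.$$
2. *Suppose $\operatorname{char}k=0$ and $X$ is a finite complex. For $t-s\ge2$,*
$$E_r^{s,t}(\mathcal T_k)\cong k\otimes_{\mathbb Q}E_r^{s,t}(\mathcal U).$$

*These isomorphisms commute, up to sign, with the differentials between the indicated groups. The comparison map is the evident inclusion.*

For $Y$ of finite type, Theorems B and C describe the original T-algebra and Goerss–Hopkins spectral sequences, and they are new in that case too.

For example, take $k$ finite and $X$ a point. The abutment is a free loop space, but the spectral sequence is not the unstable Adams spectral sequence $\mathcal U(S^1,Y)$: the loop classes lie one filtration higher.

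Theorem B(1) also extends the examples of [N, §3.4] from $\overline{\mathbb F}_p$ to every field of characteristic $p$. Over every such field there is an $H_\infty$-map with uncountably many $E_\infty$-lifts, and there are unliftable $H_\infty$-maps for which arbitrarily many obstructions vanish.

**Sources of ideas.** Comparing resolutions by a double complex follows Bousfield [B2], French and Noel. The computational input is Mandell's Artin–Schreier resolution. The use of pro-objects comes from [BB], and the uniformity argument in §4 is modelled on their use of polynomial functors. They prove that an Artin–Schreier square is cartesian. We need exactness of its cobar complex on homotopy groups. We then perform Galois descent in the cosimplicial direction, which keeps track of the filtration.

## 2. Cosimplicial preliminaries

Homology has coefficients in $F$. Call a map $A^\bullet\to B^\bullet$ of cosimplicial spaces an *H-equivalence* if it induces an isomorphism on $\pi^*H_*$. This also makes sense for cosimplicial objects in the homotopy category of spaces. The coaugmentation $Y\to I^\bullet$ is an H-equivalence, because it splits after applying $F[-]$.

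By the Künneth and Eilenberg–Zilber theorems, H-equivalences are closed under finite products. We also have the following.

**Diagonal principle.** A bicosimplicial map that is an H-equivalence for each fixed value of one index induces an H-equivalence on diagonals.

A *cosimplicial homotopy* in an ordinary category is a family $h_\alpha:A^n\to B^n$, indexed by $\alpha:[n]\to[1]$, with $\theta_*h_{\alpha\theta}=h_\alpha\theta_*$. Every functor preserves cosimplicial homotopy equivalences. In an abelian category they correspond to cochain homotopy equivalences. In particular, an H-equivalence $A\to B$ makes $F[A]\to F[B]$ a cosimplicial homotopy equivalence in the homotopy category of $F$-modules.

The next lemma is an unpointed form of [B2, Theorem 6.2].

**Lemma 2.1.** *If $A\to B$ is an H-equivalence of termwise GEMs, then $\operatorname{Map}(X,A)\to\operatorname{Map}(X,B)$ is an $E_2$-equivalence.*

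*Proof.* Work in the homotopy category, with the monad $Q=\Omega^\infty F[-]$. For each $q$, the map $Q^{q+1}A^\bullet\to Q^{q+1}B^\bullet$ is a cosimplicial homotopy equivalence. So are $A^s\to Q^{\bullet+1}A^s$ and $B^s\to Q^{\bullet+1}B^s$, because GEMs are $Q$-algebras. Applying $[X,-]$ and commuting equalizers gives the bijection on $\pi^0\pi_0$.

If $b$ is a coaugmentation from $X$ and $h$ is a cosimplicial homotopy, then $h_\alpha b$ is independent of $\alpha$. Indeed, $d^0h_1b=h_{\mathrm{id}}b=d^1h_0b$. Applying $s^0$ proves the claim in degree zero, and the other degrees follow. So once $b\in\pi^0[X,A]$ is chosen, all the homotopy equivalences above are homotopy equivalences under $X$.

For a GEM $Z$, the components of $\operatorname{Map}(X,Z)$ are simple. Thus $(Z,b)\mapsto\pi_t(\operatorname{Map}(X,Z),b)$ is a functor to abelian groups on GEMs under $X$ in the homotopy category. Apply it and compare the two double complexes. ∎

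**Lemma 2.2.** *For a cosimplicial set $A$, the inclusion $\pi^0A\to A$ is an H-equivalence.*

*Proof.* The dual of $H_*A$ is the simplicial ring of functions $F^{A}$. Let $x$ have degree $n\ge1$ and all faces zero. The characteristic function $y$ of its support also has all faces zero. Then $z=s_0x\cdot(s_0y-s_1y)$ satisfies $d_0z=x$ and $d_iz=0$ for $i>0$. So $\pi_nF^A=0$.

Now let $g\in F^{A^0}$ vanish on $\pi^0A$. Define $h(d^0a)=g(a)$, and extend $h$ by zero to $A^1$. Since $d^0a=d^1a'$ forces $a=a'\in\pi^0A$, we have $(d_0-d_1)h=g$. Hence $\pi_0F^A=F^{\pi^0A}$. ∎

**Lemma 2.3.**

1. *An $E_2$-equivalence induces an equivalence on $\operatorname{Tot}$. It preserves and reflects liftability of elements of $\pi^0\pi_0$ to $\operatorname{Tot}_r$.*
2. *Suppose a map of towers of pointed spaces is bijective on $E_2^{s,t}$ for $t\ge s$. Then it is an isomorphism on $E_r^{s,t}$ for $t>s$ and $2\le r<\infty$.*

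*Proof.* The statement about $\operatorname{Tot}$ is Bousfield's comparison theorem [B1, p. 73]. Since $\operatorname{Tot}_r$ is a limit over an $r$-dimensional diagram, the map
$$\operatorname{Tot}_rM\to\operatorname{Tot}_r\tau_{\le r-1}M\simeq\operatorname{Tot}\tau_{\le r-1}M$$
is surjective on $\pi_0$. Applying the comparison theorem to the truncations proves the rest of (1).

For (2), recall from [BK, IX.4] that $E_{r+1}^{s,t}$ is the homology of $E_r$ when $t>s$. On the fringe, $E_{r+1}^{s,s}$ is a subset of the orbit set of $E_r^{s,s}$ under $E_r^{s-r,s-r+1}$. Induction gives bijectivity for $t>s$ and injectivity for $t=s$. ∎

## 3. Resolutions of coalgebras

Write $\mathcal P=\mathcal P_F$ and $\mathcal C=\mathcal C_F$. For a commutative $F$-algebra $R$, base change $\mathcal P\to\mathcal P_R$ preserves tensor products and limits, so it commutes with $G$. For $D\in\mathcal C$, define
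$$\Gamma_R(D)=\operatorname{Map}_{\mathcal C_R}(R,R\otimes D),\qquad Z_R^\bullet(D)=\Gamma_R(GT^\bullet UD).$$
Abbreviate $Z_R^\bullet(F[Y])$ to $Z_R^\bullet(Y)$.

Finite products of coalgebras are tensor products, and $\Gamma_R$ preserves them. We have $\Gamma_R=\operatorname{Tot}Z_R^\bullet$. For $P=\{P_\alpha\}$, we have
$$\Gamma_R(GP)=\Omega^\infty\lim_\alpha(R\otimes P_\alpha).\tag{3}$$
Thus $Z^s_R(D)$ is a GEM. For fixed $s$, it depends functorially only on $UD$ and on the underlying vector space of $R$. Since $k[X]=\operatorname{colim}_Xk$,
$$\mathcal T_k^\bullet(X,Y)=\operatorname{Map}(X,Z_k^\bullet(Y)).$$

The functor $Z_k^s$ carries the cosimplicial homotopy equivalence of modules $F[Y]\to F[I^\bullet]$ to one of spaces. Therefore
$$Z_k^\bullet(Y)\to\operatorname{diag}Z_k^\bullet(I^\bullet)\tag{4}$$
is an H-equivalence. By Lemma 2.1, the right-hand map of (1) is an $E_2$-equivalence.

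An object $P\in\mathcal P$ has homotopy pro-vector spaces $\pi_iP$, and for every vector space $E$,
$$[P,\Sigma^iE]=\operatorname{Hom}(\pi_iP,E).\tag{5}$$
Call a map a *weak equivalence* if it is an isomorphism on every $\pi_i$.

**Lemma 3.1.** *Tensor products and $T$ preserve weak equivalences. The functors $Z_R^s$ and $\Gamma_R$ invert them.*

*Proof.* The objects with $\pi_*=0$ are closed under finite and cofiltered limits, hence under all limits. Let $P=\{P_\alpha\}$ be such an object. Each $\tau_{\le m}P_\alpha$ is a finite sum of shifted vector spaces. By (5), the projection $P\to\tau_{\le m}P_\alpha$ is null. So the pro-object $\tau_{\le m}P$ is zero for each $m$.

If $E$ is a bounded-below module, then $\pi_i(P\otimes E)=\pi_i(\tau_{\le m}P\otimes E)=0$ for large $m$. Passing to cofiltered limits in $E$ handles all tensor products, and hence $T$. Finally,
$$\lim_\alpha R\otimes P_\alpha=\lim_m\lim_\alpha R\otimes\tau_{\le m}P_\alpha=0.$$
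Now use (3). ∎

Let $\mathcal D$ be the homotopy category $h\mathcal P$ with the weak equivalences inverted. A *resolution* of $D$ is a coaugmented cosimplicial object $D\to J^\bullet$ in $h\mathcal C$ such that:

- each $J^q$ is cofree, that is, of the form $GP$;
- $UD\to UJ^\bullet$ is a cosimplicial homotopy equivalence in $\mathcal D$.

The cobar construction $GT^\bullet UD$ is a resolution. By Lemma 3.1, a product of two resolutions is a resolution.

**Lemma 3.2.** *Let $D\to J^\bullet$ be a resolution, and let $A\to\Gamma_R(D)$ be a map of spaces. Then $A\to Z_R^\bullet(D)$ is an H-equivalence if and only if $A\to\Gamma_R(J^\bullet)$ is.*

*Proof.* It suffices to show that both maps
$$Z_R^\bullet(D)\to\operatorname{diag}Z_R^\bullet(J^\bullet)\leftarrow\Gamma_R(J^\bullet)$$
are H-equivalences. For the first, each $Z_R^s$ factors through $\mathcal D$. For the second, the cobar construction of a cofree coalgebra has an extra codegeneracy. The diagonal principle applies in both cases. ∎

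**Lemma 3.3.** *Let $D\to J^\bullet$ be coaugmented, with each $J^q$ cofree. Suppose all $\pi_iUD$ and $\pi_iUJ^q$ are products of constant pro-vector spaces, and that*
$$0\to\pi_iUD\to\pi_iUJ^0\to\pi_iUJ^1\to\cdots$$
*is exact for each $i$. Then $D\to J^\bullet$ is a resolution.*

*Proof.* Constant pro-vector spaces are injective, and so are their products. The exact complexes are therefore contractible.

Let $E_*$ be a graded pro-vector space whose terms are products of constants. By (5), the functor $\operatorname{Hom}(\pi_*(-),E_*)$ is represented in $h\mathcal P$ by a product $\Psi E_*$ of shifted vector spaces, and $\pi_*\Psi E_*=E_*$. For $P=UD$ and $P=UJ^q$, the natural map $P\to\Psi\pi_*P$ is a weak equivalence. Apply $\Psi$ to the cosimplicial homotopy equivalence $\pi_*UD\to\pi_*UJ^\bullet$. ∎

## 4. The Artin–Schreier resolution in infinite rank

Let $K=\prod_{n\ge1}K(V_n,n)$, where the $V_n$ are arbitrary $F$-vector spaces. Put $V=\prod_n\Sigma^nV_n\in\mathcal P$. The fundamental classes define a coalgebra map $\iota:F[K]\to GV$.

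Choose a homogeneous basis $S$ of $\bigoplus V_n$, and write $|e|$ for the degree of $e\in S$.

In the rest of this section $F=\mathbb F_p$. Let $A_e$ be the cohomology of the free $E_\infty$-algebra on a class $x_e$ of cohomological degree $|e|$. We use the following theorem of Mandell [M, §§6 and 12], recorded in this form in [F, §2.3].

> The endomorphism $x_e\mapsto x_e-P^0x_e$ makes $A_e$ a projective module over itself. The fundamental class induces an isomorphism $A_e\otimes_{A_e}F\cong H^*K(F,|e|)$.

So the bar construction $B_{e,q}=A_e\otimes A_e^{\otimes q}$ of this endomorphism is a simplicial resolution of $H^*K(F,|e|)$. Let $\overline B_{e,\bullet}$ be its augmentation ideal. For finite $\sigma\subset S$, put
$$B_{\sigma,q}=\bigotimes_{e\in\sigma}\overline B_{e,q},\qquad H_\sigma=\bigotimes_{e\in\sigma}\widetilde H^*K(F,|e|).$$
By the Künneth theorem, $B_{\sigma,\bullet}\to H_\sigma$ is a simplicial resolution.

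Give $x_e$ weight $|e|$ in the first factor of $B_{e,q}$, and weight $p|e|$ in the other factors. Extend the weights using the arity grading of free algebras. Since $P^0$ multiplies weight by $p$, the elements of weight at most $w$ form a simplicial subspace $\operatorname{Fil}_wB_{\sigma,\bullet}$. Each $\operatorname{Fil}_wB^i_{\sigma,q}$ is finite-dimensional, where $i$ denotes cohomological degree.

Put $J^q=(GV)^{q+1}=G(V^{q+1})$. We claim that
$$\pi_iUJ^q\cong\Bigl\{\ \bigoplus_\sigma(\operatorname{Fil}_wB^i_{\sigma,q})^*\ \Bigr\}_{w\ge0}.\tag{6}$$

To see this, weight the basis of $V^{q+1}$ in the same way. Tensor products in $\mathcal P$ commute with products, so $T(V^{q+1})$ is the product of its weight pieces. Each piece is a finite product of objects $N^{h\Sigma_m}$ with $N$ a bounded module. Each homotopy pro-group of such an object is constant and is computed on a finite skeleton of $B\Sigma_m$. It therefore commutes with direct sum decompositions of $N$. Decompose $N$ according to the set $\sigma$ of basis elements occurring in a tensor. Each summand is finite-dimensional, and dualizing it gives (6).

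The tower (6) has surjective transition maps. Its projections to the corresponding towers for finite subsets of $S$ are jointly injective at each level. Hence:

$(*)$ A map from a surjective tower to (6) is determined by its composites with these projections.

We now define $\wp:GV\to GV$. By (5), we must give maps $\pi_nTV\to V_n$. Project (6), with $q=0$, onto the summands $\sigma=\{e\}$ with $|e|=n$, and evaluate on $x_e-P^0x_e$. These classes all lie in $\operatorname{Fil}_{pn}$, so we obtain a map to $\bigoplus_{|e|=n}F=V_n$.

By construction, $\wp$ commutes up to homotopy with projection to any finite subset of $S$, where it is dual to Mandell's endomorphism. The composite $\wp\iota$ is trivial, since $P^0=1$ on each coordinate of the fundamental classes of $K$.

We can therefore make $J^\bullet$ the cobar construction of $\wp$, coaugmented by $\iota$. Explicitly,
$$d^0(v_0,\dots,v_q)=(v_0,\wp v_0,v_1,\dots,v_q).$$
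The middle cofaces are diagonals, the last coface appends the base point, and the codegeneracies are projections.

**Proposition 4.1.** *$F[K]\to J^\bullet$ is a resolution.*

*Proof.* The space $K$ is the filtered colimit of its finite subproducts indexed by subsets of $S$. So $H_iK=\bigoplus_\sigma(H^i_\sigma)^*$.

Under (6), the cosimplicial operators and the coaugmentation are dual to those of $B_{\sigma,\bullet}\to H_\sigma$. For finite $S$ this is duality, and the general case follows from $(*)$.

Fix $i$. For $w\ge i$, consider the augmented complex
$$C_{\sigma,w}=\bigl(\cdots\to\operatorname{Fil}_wB^i_{\sigma,1}\to\operatorname{Fil}_wB^i_{\sigma,0}\to H^i_\sigma\to0\bigr).$$
Its terms are finite-dimensional, and its colimit over $w$ is exact. So for given $\sigma$, $w$ and $q\ge-1$, there is $w'\ge w$ such that
$$H_q(C_{\sigma,w})\to H_q(C_{\sigma,w'})\quad\text{is zero}.\tag{7}$$

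We can choose $w'$ independently of $\sigma$. Indeed, $C_{\sigma,w}=0$ unless $\sum_{e\in\sigma}|e|\le w$. Up to isomorphism, the whole system $C_{\sigma,*}$ depends only on the multiset of degrees of the elements of $\sigma$. These degrees are positive, so only finitely many multisets need to be considered.

Dualize (7) and sum over $\sigma$. This shows that the cohomology towers of
$$0\to H_iK\to\pi_iUJ^0\to\pi_iUJ^1\to\cdots$$
are pro-zero. The complex is thus exact. The terms (6) are products of their constant weight pieces, so Lemma 3.3 applies. ∎

## 5. Comparison and descent

For a simplicial set $Y$, let $Y(R)$ be the simplicial set whose $n$-simplices are the locally constant functions $\operatorname{Spec}R\to Y_n$. It is the filtered colimit of the spaces $Y^m$ over the finite split subalgebras $F^m\subset R$. As a functor of $R$, it is thus the left Kan extension of $F^m\mapsto Y^m$.

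The functor $R\mapsto\Gamma_R(F[Y])$ preserves finite products. So the map $Y\to\Gamma_F(F[Y])$ extends to a map
$$\eta:Y(R)\to\Gamma_R(F[Y]),$$
natural in $Y$ and $R$.

Let $R_0\subset R$ be the $F$-span of the idempotents. In characteristic $p$ it is the kernel of $1-\varphi$, where $\varphi$ is Frobenius.

For $K$ and $V$ as in §4, put
$$K_R=\Gamma_R(GV)=\prod_nK(R\otimes V_n,n).$$
Then $K(R)\simeq\prod_nK(R_0\otimes V_n,n)$, and the composite $\Gamma_R(\iota)\eta:K(R)\to K_R$ is induced by $R_0\subset R$. This is clear for $R=F$ and follows in general by products and naturality.

**Proposition 5.1.** *Let $Y=Y_0\times K$ be a GEM, with $Y_0$ discrete and $K$ connected.*

1. *If $F=\mathbb F_p$ and $1-\varphi$ is surjective on $R$, then $Y(R)\to Z_R^\bullet(Y)$ is an H-equivalence.*
2. *If $F=\mathbb Q$, then $\Gamma_R(F[Y])\simeq Y_0(R)\times K_R$ naturally in $R$, and $\Gamma_R(F[Y])\to Z_R^\bullet(Y)$ is an H-equivalence.*

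*Proof.* Products of resolutions are resolutions, and $\Gamma_R$ preserves products. By Lemma 3.2, we may treat $Y_0$ and $K$ separately.

*The discrete factor.* Each $T^sF[Y_0]$ is a pro-object of coconnective modules. By (3), $Z_R^\bullet(Y_0)$ is a cosimplicial set. Its equalizer is $\Gamma_R(F[Y_0])$, the set of grouplike elements of $R[Y_0]$. These are the finitely supported families of orthogonal idempotents with sum $1$, so they form $Y_0(R)$. Apply Lemma 2.2.

*The connected factor in characteristic $p$.* Use Proposition 4.1. The object $\Gamma_R(J^\bullet)$ is the cobar construction of $\Gamma_R(\wp):K_R\to K_R$.

On $\pi_nK_R=R\otimes V_n$, this map is $(1-\varphi)\otimes1$. To check this, project to a single basis element. The map is then $1-P^0$ on $\widetilde H^n(S^n;R)=R$, where $P^0=\varphi$ by the Cartan formula.

Choose an $F$-linear retraction $\rho:R\to R_0$. Since $1-\varphi$ is surjective with kernel $R_0$, the map
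$$(\rho,\Gamma_R(\wp)):K_R\to K(R)\times K_R$$
is an equivalence. So $\Gamma_R(J^\bullet)$ is the product of the constant object $K(R)$ with the cobar construction of the identity of $K_R$. The second factor has an extra codegeneracy contracting it to a point. The coaugmentation from $K(R)$ is the identity on the first factor, so it is an H-equivalence.

*The connected factor in characteristic zero.* Here $\pi_iTV$ is the constant vector space $\bigoplus_m(V^{\otimes m})_i^{\Sigma_m}$. For finite $S$, the map $\iota$ is a weak equivalence because $H^*(K;\mathbb Q)$ is free graded-commutative on the fundamental classes. The general case follows by filtered colimits in each degree. So the constant object $GV$ is a resolution, and $\Gamma_R(F[K])\simeq K_R$ by Lemma 3.1. ∎

For $k=\mathbb Q$ or $d(k)=0$, the diagonal principle now shows that $I^\bullet\to\operatorname{diag}Z_k^\bullet(I^\bullet)$ is an H-equivalence. By Lemma 2.1, **this proves the "if" part of Theorem A.**

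To treat the other fields of characteristic $p$, we resolve the field.

**Lemma 5.2.** *Let $\operatorname{char}k=p$. There is a coaugmented cosimplicial commutative ring $k\to R^\bullet$ such that:*

1. *the complex $0\to k\to R^0\to R^1\to\cdots$ is exact;*
2. *$1-\varphi$ is surjective on every $R^a$;*
3. *$Y(R^\bullet)=\operatorname{colim}_{L\subset\Lambda}Y^{W^L_\bullet}$, naturally in $Y$.*

*Proof.* Let $k'$ be the maximal Galois pro-$p$ extension of $k$. It has no Artin–Schreier extensions, so $1-\varphi$ is surjective on $k'$. Its Galois group $\Pi$ is free pro-$p$ of rank $d(k)$ [S, II.2.2]. Choose free generators $(g_\lambda)_{\lambda\in\Lambda}$ converging to $1$.

Let $W_a\subset\Pi^a$ consist of the tuples with at most one nonidentity entry, that entry being a generator. Then $W_\bullet$ is a simplicial profinite subset of the nerve of $\Pi$, and $W_\bullet=\lim_LW^L_\bullet$.

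Let $R^a$ be the ring of locally constant functions $W_a\to k'$. Use the cosimplicial operators of inhomogeneous group cochains. Thus $d^0$ involves the Galois action, and the other operators are given by precomposition.

Property (2) is clear. Idempotents are $\mathbb F_p$-valued functions, and the Galois action fixes their values. This gives (3).

The normalized complex of $R^\bullet$ is
$$k'\longrightarrow\bigoplus_\Lambda k',\qquad x\longmapsto(g_\lambda x-x)_\lambda.$$
Its kernel is $k$. For surjectivity, take a finitely supported family $(c_\lambda)$. Its entries lie in a finite $\Pi$-stable additive subgroup $N\subset k'$. By freeness, $g_\lambda\mapsto(c_\lambda,g_\lambda)$ extends to a continuous section $\Pi\to N\rtimes\Pi$. This gives a cocycle taking the value $c_\lambda$ on $g_\lambda$. By additive Hilbert 90, it is a coboundary in $k'$. This proves (1). ∎

**Proof of Theorem B.** Consider the commutative square of termwise GEMs
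$$\begin{array}{ccc}
I^\bullet&\longrightarrow&\operatorname{diag}I^\bullet(R^\bullet)\\
\downarrow&&\downarrow\\
\operatorname{diag}Z_k^\bullet(I^\bullet)&\longrightarrow&\operatorname{diag}Z^\bullet_{R^\bullet}(I^\bullet).
\end{array}$$
The right-hand map is an H-equivalence, by Proposition 5.1(1) for the pairs $(I^a,R^a)$ and the diagonal principle.

By Lemma 5.2(1), $k\to R^\bullet$ is a cosimplicial homotopy equivalence of vector spaces. By (3), the map $Z_k^s(I^s)\to Z^s_{R^\bullet}(I^s)$ is then a cosimplicial homotopy equivalence for each $s$. So the bottom map is an H-equivalence too.

Apply $\operatorname{Map}(X,-)$. Lemma 2.1, the map (4) and Lemma 5.2(3) give the required zigzag and identify the comparison map.

Evaluation at the base point of $W^L$ retracts (2) onto $\mathcal U^\bullet$. This retraction is an isomorphism in cosimplicial degree zero. Consequence (1) follows, using Lemma 2.3(1).

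If $\Lambda$ is finite, then (2) is the diagonal of $([a],[s])\mapsto(\mathcal U^s)^{W^\Lambda_a}$. Totalizing one direction at a time gives $\operatorname{Map}(|W^\Lambda|,\operatorname{Tot}\mathcal U)$. This is consequence (2). ∎

## 6. Pages and differentials

For a pointed, termwise GEM cosimplicial space $M$, define its external loop object by
$$(\omega M)^s=\operatorname{Map}_*(S^1_s,M^s),$$
where $S^1_s$ is the finite pointed set of $s$-simplices of $\Delta^1/\partial\Delta^1$.

**Lemma 6.1.** *For $t>s$ and $2\le r<\infty$, there are natural isomorphisms $E_r^{s,t}(\omega M)\cong E_r^{s-1,t}(M)$, compatible up to sign with the differentials.*

*Proof.* Take $M$ Reedy fibrant. Its external cotensor $\omega M$ is then Reedy fibrant too. Write $\omega M=\operatorname{diag}N$, where $N^{a,b}=\operatorname{Map}_*(S^1_a,M^b)$.

Left Kan extension along the diagonal of $\Delta$ takes $\Delta^\bullet$ to $\Delta^\bullet\times\Delta^\bullet$ and commutes with skeleta. Therefore
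$$\operatorname{Tot}_s\omega M=\operatorname{Map}\bigl(\operatorname{sk}_s(\Delta^\bullet\times\Delta^\bullet),N\bigr).$$
Restriction to $\operatorname{sk}_1\Delta^\bullet\times\operatorname{sk}_{s-1}\Delta^\bullet$ gives a natural map of towers
$$\operatorname{Tot}_s\omega M\longrightarrow\Omega\operatorname{Tot}_{s-1}M,\tag{8}$$
with $\operatorname{Tot}_{-1}=*$. Since $S^1$ is one-dimensional, the map on limits is an isomorphism onto $\Omega\operatorname{Tot}M$. The term in bidegree $(s,t)$ of the target's spectral sequence is $E_r^{s-1,t}(M)$.

By Lemma 2.3(2), it remains to show that (8) is bijective on $E_2^{s,t}$ for $t\ge s$. For $t=0$ both sides are a point.

Fix $t\ge1$. By [BK, X.7], the maps
$$M\leftarrow\tau_{\ge t}M\to K(\pi_tM,t)$$
induce bijections on both sides for this $t$. By naturality, we may assume $M=K(\pi_tM,t)$. Both spectral sequences are then concentrated in this single value of $t$, and their $E_2^{s,t}$ is canonically $\pi_{t-s}$ of the limit. Since (8) is an equivalence on limits, the claim follows. ∎

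**Proof of Theorem C(1).** Put $M=\mathcal U^\bullet$ and $M_L^s=(M^s)^{W^L_s}$. Under either hypothesis, (2) is $\operatorname{colim}_LM_L$.

There are fibre sequences of pointed cosimplicial spaces
$$(\omega M)^L\to M_L\to M,$$
with sections, compatibly in $L$. After looping once, the Tot tower of $M_L$ therefore splits as a product. The terms with $t>s$ are determined by the looped tower. So in this range the section and the fibre inclusion give
$$E_r^{s,t}(M_L)\cong E_r^{s,t}(M)\oplus E_r^{s,t}(\omega M)^{\oplus L},$$
compatibly with differentials. Filtered colimits commute with each $\operatorname{Tot}_s$ and with each finite page. Pass to the colimit over $L$, and apply Lemmas 6.1 and 2.3(2). ∎

**Proof of Theorem C(2).** For a commutative $\mathbb Q$-algebra $R$, put
$$M_R=\operatorname{Map}\bigl(X,\Gamma_R(\mathbb Q[I^\bullet])\bigr).$$
By Proposition 5.1(2), $M_{\mathbb Q}\simeq\mathcal U^\bullet$, and $M_k$ is $E_2$-equivalent to $\mathcal T_k^\bullet$. Since $X$ is finite, the same proposition gives $\pi_tM_R^s\cong R\otimes\pi_tM_{\mathbb Q}^s$ for $t\ge1$, naturally in $R$.

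Every additive map $R\otimes E\to R\otimes E'$ that is natural in $R$ is the scalar extension of its value at $\mathbb Q$. Indeed, its value on $x\otimes e\in\mathbb Q[x]\otimes E$ is a polynomial $g\in E'[x]$ satisfying $g(x+y)=g(x)+g(y)$. In characteristic zero, such a polynomial is linear.

Applied to the codegeneracies, this gives $E_1^{s,t}(M_R)=R\otimes E_1^{s,t}(M_{\mathbb Q})$ for $t>s$. We claim that the cycles $Z_r\subset E_1$ for $t-s\ge2$, and the boundaries $B_r\subset E_1$ for $t-s\ge1$, are also extended from $\mathbb Q$.

Assume this for $r$. For $t-s\ge2$, the map
$$d_r:Z_r^{s,t}\to E_1^{s+r,t+r-1}/B_r$$
is additive and natural in $R$, so it is extended from $\mathbb Q$. Its kernel and image give the claim for $r+1$. Now take $R=k$. ∎

**Proof of the "only if" part of Theorem A.** Take $X$ a point and $Y=K(F,2)$, so that $E_2^{0,2}(\mathcal U)=F$. In characteristic $p$, Theorem C shows that the cokernel of the comparison on $E_2^{1,2}$ has dimension $d(k)$. In characteristic zero, the comparison on $E_2^{0,2}$ is the inclusion $\mathbb Q\to k$. ∎

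## 7. Relation with cochain algebras without topology

**Proposition 7.1.** *Suppose $H_*(Y;k)$ is finite-dimensional in each degree. For every $X$, the cosimplicial space $\mathcal T_k^\bullet(X,Y)$ is equivalent to the one obtained by mapping the bar resolution of the $E_\infty$-algebra $k^Y$ into $k^X$.*

*Proof.* The functor $P=\{P_\alpha\}\mapsto P^\vee=\operatorname{colim}P_\alpha^\vee$ from $\mathcal P_k^{op}$ to $k$-modules is lax symmetric monoidal and preserves colimits. It is strong monoidal on pro-objects of bounded-below modules of finite type. These are closed under limits and tensor products, and they include $k[Y]$. So it takes $GT^\bullet Uk[Y]$ to the bar resolution of $k^Y$.

In cosimplicial degree $s$, with $P=T^sk[Y]$, the induced map of mapping spaces is
$$\lim_\alpha\operatorname{Map}(k[X],P_\alpha)\to\lim_\alpha\operatorname{Map}(P_\alpha^\vee,k^X).$$
This is an equivalence because $P_\alpha\simeq P_\alpha^{\vee\vee}$. ∎

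**Example 7.2.** Let $k=\overline{\mathbb F}_p$, $X=S^2$ and $Y=\bigvee_{\mathbb N}S^2$. If the topology on $k^Y$ is forgotten, the set $E_2^{0,0}$ of $H_\infty$-maps $k^Y\to k^X$ consists of all $k$-linear maps $k^{\mathbb N}\to k$ commuting with Frobenius.

The twisted polynomial ring $k[\varphi]$ is a principal left ideal domain, and $k$ is a divisible module over it, hence injective. A nonprincipal ultrafilter gives a nonzero $k[\varphi]$-linear map $k\otimes\mathbb F_p^{\mathbb N}\to k$, which therefore extends to $k^{\mathbb N}$. It kills all finitely supported sequences, so it comes from no class in $H_2(Y;\mathbb F_p)$.

Thus, without the topology, the comparison already fails on $E_2^{0,0}$.
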